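\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}

\begin{document}
\title{On Mikhailov's example for the Vogel-Levine localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of R. Mikhailov's theorem
that the Vogel-Levine localization of a certain polycyclic group
fails to be transfinitely nilpotent. The proof iterates a single
endomorphism and avoids computing the localization.
\end{abstract}
\maketitle

\section{Introduction}
J. P. Levine introduced the algebraic closure of a group in his
work on link concordance \cite{Levine89}, \cite{Levine891}. It is
the group-theoretic counterpart of P. Vogel's localization of
spaces.

Let $\Omega$ be the class of homomorphisms $f: X\to Y$ between
finitely presented groups that are {\it 2-connected}, that is,
bijective on $H_1$ and surjective on $H_2$ (homology has integer
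coefficients throughout). Call a group $\Gamma$ {\it local} if
$$
f^*:\operatorname{Hom}(Y,\Gamma)\to \operatorname{Hom}(X,\Gamma)
$$
is a bijection for every $f\in\Omega$. The {\it Vogel-Levine
localization} $l: G\to L(G)$ is initial among homomorphisms from
$G$ to local groups (see \cite{Cha} and \cite[Section 2]{CO}). We
use nothing about $L$ beyond this definition.

Write $\gamma_\alpha(G)$ for the transfinite lower central series:
$\gamma_1(G)=G$, $\gamma_{\alpha+1}(G)=[\gamma_\alpha(G),G]$, with
intersections taken at limit ordinals. If this series reaches the
trivial group, $G$ is {\it transfinitely nilpotent}. Bousfield's
HZ-localizations always have this property \cite{Bou}, and Levine
asked whether the algebraic closures of finitely generated groups
have it too \cite[Problem 6(b)]{Levine1}. R. Mikhailov found a
counterexample.

\begin{theorem}[Mikhailov \cite{M1}]\label{main}
For $H=\langle a,b\ |\ a^{b^2}=aa^{3b},\ [a,a^b]=1\rangle$, the
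group $L(H)$ is not transfinitely nilpotent.
\end{theorem}

The proof in \cite{M1}, which is the only earlier one we know,
determines $L(H)$ completely, in the manner of a computation by
J. C. Cha and K. Orr for another torus bundle group \cite{CO}. It
builds a tower of groups, follows a generator of $H_2$ along it,
and needs a 2-connected map for every Laurent polynomial $s$ with
$s(1)=1$. It also relies on three outside results: the residual
nilpotence of $H$, the description of $L(H)/\gamma_\omega(L(H))$
by module localization, and an extension theorem for Cohn local
modules.

Here we do not determine $L(H)$. One endomorphism of one group
produces elements lying in every $\gamma_\alpha(L(H))$, and one
local group, given by a formula, shows that they are not all
trivial. From group homology we need only Hopf's formula and the
Wang and five-term exact sequences.

Several ingredients are borrowed. The group $P$ below appears in
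\cite{M2} and \cite{M1}. The idea of extracting roots of $[a,a^b]$
by 2-connected maps comes from \cite{CO} and \cite{M1}; the tower
in \cite{M1} consists of proper quotients of $P$. The criterion
for locality in terms of equations is due to Levine
\cite{Levine891} and, in the form used here, to Cha \cite{Cha}
(see also \cite{FOS}); we include its proof. Our determinant
argument is an elementary case of the Cohn local module argument
of \cite{CO}.

Our conventions are $x^y=y^{-1}xy$, $x^{3y}=(x^3)^y$,
$[x,y]=x^{-1}x^y$ and $[x,y,w]=[[x,y],w]$.

\section{Proof of theorem \ref{main}}
Let $F$ be the free group on $x,y$ and let $N=F/\gamma_3(F)$ be
the Heisenberg group. The element $z=[x,y]$ is central in $N$, and
$yx=xyz^{-1}$. Form the finitely presented group
$$
P=N\rtimes\langle b\rangle,\qquad x^b=y,\quad y^b=xy^3,
$$
with $\langle b\rangle$ infinite cyclic. Then
$z^b=[y,xy^3]=z^{-1}$, and putting $a=x$ identifies
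$P/\langle z\rangle$ with $H$. Let $\pi:P\to H$ be the quotient
map. On $H_1(N)=\mathbb Z^2$ the element $b$ acts by
$$
U=\begin{pmatrix}0&1\\1&3\end{pmatrix},\qquad
\det U=-1,\quad \det(U-I)=-3,\quad \det(U+I)=3.
$$

We proceed in three steps.
\begin{enumerate}
\item We define a 2-connected endomorphism $\delta:P\to P$ with
$\delta(z)=z^4$.
\item We define a local group $\Gamma$ and a homomorphism
$g:P\to\Gamma$ such that $g(z)$ has order 2.
\item We deduce the theorem from the universal properties.
\end{enumerate}

\vspace{.5cm}\noindent{\bf Step 1.} Define an endomorphism of the
free nilpotent group $N$ by
$$
\delta(x)=x^2z,\qquad \delta(y)=y^2z^{-1}.
$$
It commutes with the action of $b$, because
$\delta(x)^b=y^2z^{-1}=\delta(y)$ and
$$
\delta(y)^b=(xy^3)^2z=x^2y^6z^{-2}=\delta(xy^3).
$$
So it extends to $P$ by $\delta(b)=b$. We have
$\delta(z)=[x^2,y^2]=z^4$.

By Hopf's formula, $H_2(N)=\gamma_3(F)/\gamma_4(F)$, which is free
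abelian on $[x,y,x]$ and $[x,y,y]$. Triple commutators are
trilinear modulo $\gamma_4(F)$, so an endomorphism of $N$ with
matrix $B$ on $H_1(N)$ has matrix $(\det B)B$ on $H_2(N)$. Thus
$b$ acts on $H_2(N)$ by $-U$, while $\delta$ multiplies $H_1(N)$
by 2 and $H_2(N)$ by 8. In the Wang sequence
$$
H_2(N)\xrightarrow{-U-I}H_2(N)\to H_2(P)\to
H_1(N)\xrightarrow{U-I}H_1(N)
$$
the last map is injective. Hence
\begin{align*}
H_2(P)&=\operatorname{coker}(U+I)\simeq\mathbb Z/3,\\
H_1(P)&=\operatorname{coker}(U-I)\oplus\langle b\rangle
\simeq\mathbb Z/3\oplus\mathbb Z.
\end{align*}
The map $\delta$ fixes $b$ and multiplies the two copies of
$\mathbb Z/3$ by 8 and by 2. It is therefore bijective on $H_1(P)$
and $H_2(P)$, and $\delta\in\Omega$.

\vspace{.5cm}\noindent{\bf Step 2.} Let
$C=\mathbb Q/4\mathbb Z_{(2)}$, where $\mathbb Z_{(2)}$ is the
ring of fractions with odd denominator. Let $M$ be the set
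$\mathbb Q^2\times C$ with the product
$$
(u,r)(v,r')=(u+v,\ r+r'+\det(u,v)).
$$
This is a central extension of $\mathbb Q^2$ by $C$, in which
$[(u,r),(v,r')]=(0,2\det(u,v))$. Since $\det U=-1$, we can form
$$
\Gamma=M\rtimes\langle b\rangle,\qquad (v,r)^b=(Uv,-r).
$$
With $e_1,e_2$ the standard basis of $\mathbb Q^2$, put
$g(x)=(e_1,1)$, $g(y)=(e_2,-1)$ and $g(b)=b$. This defines a
homomorphism $g:P\to\Gamma$, because $M$ is nilpotent of class 2,
$g(x)^b=g(y)$, and
$$
g(x)g(y)^3=(e_1,1)(3e_2,-3)=(e_1+3e_2,1)=g(y)^b.
$$
The element $g(z)=(0,2)$ has order 2.

To prove that $\Gamma$ is local, we first note that
\begin{equation}\label{inv}
\text{every $s\in\mathbb Z[b^{\pm1}]$ with $s(1)=1$ acts
bijectively on $C$ and on $\mathbb Q^2$.}
\end{equation}
On $C$ it acts as the odd integer $s(-1)$, which is a unit of
$\mathbb Z_{(2)}$. If $s(U)$ were singular, then the
characteristic polynomial $b^2-3b-1$ of $U$, being monic and
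irreducible, would divide $s$ in $\mathbb Z[b^{\pm1}]$. Setting
$b=1$ would give $3\mid 1$.

Consider finite systems of equations
\begin{equation}\label{sys}
\xi_i=w_i(\xi_1,\dots,\xi_n),\qquad i=1,\dots,n,
\end{equation}
over a group $E$, where the $w_i$ are words in the unknowns and in
elements of $E$, and {\it every unknown has exponent sum zero in
every $w_i$}. Call $E$ {\it closed} if each such system has
exactly one solution in $E$.

\medskip\noindent{\it The group $\Gamma$ is closed.} The group
$\langle b\rangle$ is closed, since over an abelian group the
$w_i$ are constant functions. So it suffices to show, for
$(E,A)=(\Gamma/C,\mathbb Q^2)$ and for $(E,A)=(\Gamma,C)$, that
$E$ is closed if $E/A$ is. In both cases $A$ is abelian and $E$
acts on it through $\langle b\rangle$.

Given a system (\ref{sys}) over $E$, lift its unique solution in
$E/A$ to $q_1,\dots,q_n\in E$. Any solution in $E$ has the form
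$\xi_i=q_i\varepsilon_i$ with $\varepsilon_i\in A$. Substitute
this and move all the $\varepsilon_j$ to the right. With $A$
written additively, (\ref{sys}) becomes the linear system
$$
\varepsilon_i-\sum_j m_{ij}\varepsilon_j
=q_i^{-1}w_i(q_1,\dots,q_n)\in A,\qquad
m_{ij}\in\mathbb Z[b^{\pm1}].
$$
Each occurrence of $\xi_j^{\pm1}$ in $w_i$ contributes one term
$\pm b^k$ to $m_{ij}$, with the same sign, so $m_{ij}(1)=0$. The
determinant $s$ of the linear system therefore has $s(1)=1$. By
(\ref{inv}) and Cramer's rule there is exactly one solution.

\medskip\noindent{\it A closed group $E$ is local} (Levine, Cha).
Let $f:X\to Y$ be in $\Omega$ and let $\varphi:X\to E$ be a
homomorphism. Choose generators $t_1,\dots,t_n$ of $Y$. As
$H_1(f)$ is onto, $t_i=f(h_i)c_i(t_1,\dots,t_n)$, where $h_i\in X$
and the word $c_i$ is a product of commutators. Put
$$
W=\langle X,\xi_1,\dots,\xi_n\ |\
\xi_i=h_ic_i(\xi_1,\dots,\xi_n),\ i=1,\dots,n\rangle.
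$$
Then $f$ factors through the surjection $\rho:W\to Y$,
$\xi_i\mapsto t_i$. Since $E$ is closed, $\varphi$ has a unique
extension $\psi:W\to E$. It remains to see that $\psi$ kills
$K=\ker\rho$.

The map $H_1(X)\to H_1(W)$ is bijective, so $\rho$ is 2-connected,
and the exact sequence
$$
H_2(W)\to H_2(Y)\to K/[K,W]\to H_1(W)\to H_1(Y)
$$
gives $K=[K,W]$. As $W$ is finitely generated and $Y$ is finitely
presented, $K$ is the normal closure of finitely many elements
$k_1,\dots,k_d$. Each $k_i$ is therefore a product of conjugates
of elements $[k_j,h]^{\pm1}$ with $h\in W$. In these $d$ equalities
replace the $k_j$ by unknowns, and apply $\psi$ to the elements $h$
and to the conjugating elements. The result is a system
(\ref{sys}) over $E$, solved both by $(\psi(k_1),\dots,\psi(k_d))$
and by $(1,\dots,1)$. Hence $\psi(K)=1$.

\vspace{.5cm}\noindent{\bf Step 3.} Write $L=L(H)$ and
$f_0=l\pi:P\to L$. Since $L$ is local and $\delta\in\Omega$, there
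are homomorphisms $f_n:P\to L$ with $f_{n+1}\delta=f_n$ for all
$n\geq0$. Put $z_n=f_n(z)$. Applying $f_{n+1}$ to
$\delta(z)=z^4=[z^{-2},b]$ gives
$$
z_n=z_{n+1}^4=[z_{n+1}^{-2},f_{n+1}(b)].
$$
So the subgroup $D=\langle z_0,z_1,z_2,\dots\rangle$ satisfies
$D\subseteq[D,L]$. By transfinite induction,
$D\subseteq\gamma_\alpha(L)$ for every ordinal $\alpha$.

Finally, we show that $z_1\neq1$. Since $g\delta(z)=g(z)^4=1$, the
homomorphism $g\delta$ factors through $H$. As $\Gamma$ is local,
it then factors through $L$: there is $p:L\to\Gamma$ with
$$
g\delta=pf_0=pf_1\delta.
$$
Because $\Gamma$ is local and $\delta\in\Omega$, we may cancel
$\delta$ and obtain $g=pf_1$. Thus $p(z_1)=g(z)\neq1$. Hence
$\gamma_\alpha(L)\neq1$ for every $\alpha$, and theorem \ref{main}
is proved.\qed

\vspace{.5cm}\noindent{\it Remarks.} (i) Since $z_0=1$,
$z_1\neq 1$ and $z_{n+1}^4=z_n$, the group $D$ is the quasi-cyclic
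group $C_{2^\infty}$, in agreement with \cite{M1}.

(ii) Levine's original closure is the localization at the
2-connected maps $X\to Y$ with $X$ finitely generated, $Y$ finitely
presented, and $Y$ normally generated by the image. The proof
covers this version too. Step 2 used no finiteness property of $X$
other than finite generation. Moreover, $\delta(P)$ normally
generates $P$: killing $b=\delta(b)$ in $P$ leaves a group of
order 3, which is generated by the image of $\delta(x)$.

\begin{thebibliography}{9}

\bibitem{Bou} A. K. Bousfield, {\it Homological localization towers
for groups and $\Pi$-modules}, Mem. Amer. Math. Soc. {\bf 10}
(1977), no. 186.

\bibitem{Cha} J. C. Cha, {\it Injectivity theorems and algebraic
closures of groups with coefficients}, Proc. London Math. Soc. (3)
{\bf 96} (2008), 227--250; arXiv:math/0609409.

\bibitem{CO} J. C. Cha and K. E. Orr, {\it Hidden torsion,
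3-manifolds, and homology cobordism}, J. Topol. {\bf 6} (2013),
490--512; arXiv:1101.4092.

\bibitem{FOS} E. Dror Farjoun, K. Orr and S. Shelah, {\it Bousfield
localization as an algebraic closure of groups}, Israel J. Math.
{\bf 66} (1989), 143--153.

\bibitem{Levine89} J. P. Levine, {\it Link concordance and
algebraic closure of groups}, Comment. Math. Helv. {\bf 64} (1989),
236--255.

\bibitem{Levine891} J. P. Levine, {\it Link concordance and
algebraic closure, II}, Invent. Math. {\bf 96} (1989), 571--592.

\bibitem{Levine1} J. P. Levine, {\it Algebraic closure of groups},
Contemp. Math. {\bf 109} (1990), 99--105.

\bibitem{M2} R. Mikhailov, {\it A one-relator group with long lower
central series}, arXiv:1406.2550.

\bibitem{M1} R. Mikhailov, {\it On transfinite nilpotence of the
Vogel-Levine localization}, arXiv:1406.2554.

\end{thebibliography}
\end{document}
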